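\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\plim}{\mathop{\bP\mbox{-}\mathrm{lim}}}

\title{Strictly stationary solutions of multivariate random recurrence equations with arbitrary i.i.d.\ coefficients}
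\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the existence and the uniqueness of strictly stationary solutions of $Y_t=A_tY_{t-1}+B_t$ in $\bR^m$ for an arbitrary i.i.d.\ sequence $(A_t,B_t)$. Solutions may depend on the future, the matrices may be singular, and no moments are assumed, so that Lyapunov exponents need not exist. The criterion consists of a linear system in finitely many unknowns and the convergence of two series, one over the past and one over the future. An equivalent criterion is the convergence of two-point boundary value problems. For irreducible equations, stationarity forces an exponential dichotomy. The results cover multivariate ARMA equations with random coefficients.
\end{abstract}

\section{Introduction}

Let $m\in\bN$ and let $\xi=(\xi_t)_{t\in\bZ}$, $\xi_t=(A_t,B_t)$, be an independent and identically distributed (i.i.d.) sequence, where $A_t$ is a real $m\times m$ matrix and $B_t\in\bR^m$. The two components of $\xi_t$ may be dependent. A \emph{solution} of the random recurrence equation
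\begin{equation}\label{eq}
Y_t=A_tY_{t-1}+B_t,\qquad t\in\bZ,
\end{equation}
is a process on the same probability space for which \eqref{eq} holds almost surely. It is \emph{non-anticipative} if $Y_t$ is independent of $(\xi_j)_{j>t}$ for every $t$. Multivariate ARMA equations, with constant or with random coefficients, can be written in the form \eqref{eq}, usually with singular $A_t$. We ask when \eqref{eq} has a strictly stationary solution.

For deterministic $A_t$ the question was settled by Brockwell, Lindner and Vollenbr\"oker \cite{BLV}, with no restriction on the noise or on the solution. Eigenvalues inside the unit circle contribute a series over the past, and eigenvalues outside contribute a series over the future. Eigenvalues on the circle force the corresponding part of the noise to be degenerate.

For random $A_t$, most of the literature concerns non-anticipative solutions. Sufficient conditions go back to Vervaat \cite{V} and Brandt \cite{Br}. Bougerol and Picard \cite{BP} proved a converse: if no proper affine subspace is invariant and a non-anticipative strictly stationary solution exists, then $A_0\cdots A_{-n}\to0$ and the solution is the usual series over the past. Goldie and Maller \cite{GM} gave an integral test for that series when $m=1$, and Erhardsson \cite{E} extended most of their theorem to higher dimensions.

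Without non-anticipativity, the case $m=1$ was solved by Brandes and Lindner \cite{BrL}. For $m\ge2$ it is known that a solution exists if the matrices are invertible, logarithmic moments are finite and no Lyapunov exponent vanishes (Arnold \cite[Section 5.6]{A}). Behme and Lindner \cite{BeL} treat continuous time solutions which depend only on the past or only on the future. We know of no published characterization which includes solutions depending on both.

There are two obstacles. First, the multiplicative ergodic theorem, which is the natural substitute for the Jordan decomposition, requires a logarithmic moment. Second, the neutral directions need not carry a deterministic part of the solution. They can carry, for example, the product of a contracting and an expanding coordinate (Remark \ref{rem-quadric}).

In this paper we give a characterization which holds for every distribution of $(A_0,B_0)$. The matrices always determine a largest stable and a largest unstable random subspace. We show that if a strictly stationary solution exists, then there is one which is a function of $\xi$. Modulo the two subspaces, such a solution is determined by the matrices and finitely many constants. This leads to the criterion of Theorem \ref{thm-main}. Theorem \ref{thm-irr} is the resulting analogue of the theorem of Bougerol and Picard for possibly anticipative solutions. Theorem \ref{thm-bvp} gives a second criterion, which mentions neither subspace.

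Several ideas in the proofs have precedents. The martingale of conditional distributions is due to Furstenberg \cite{F}. That dependence on the past and on the future reflects contraction and expansion is the theme of Ledrappier \cite{Le} and Crauel \cite{C}, who work under integrability assumptions. Exterior powers were used by Benoist and Bru\`ere \cite{BB} to study stationary distributions of random affine subspaces. Condition (i) of Theorem \ref{thm-main} is related to the lifting criterion of Aoun and Sert \cite{AS} for stationary measures on projective spaces. The last two papers assume invertible matrices and moment conditions.

Section \ref{S2} contains the statements of the three theorems, which are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. In Section \ref{S6} we make the conditions more explicit for independent noise and for matrices with a logarithmic moment, and we discuss examples, ARMA equations and Markov switching.

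We use Euclidean norms and write $T|E$ for the restriction of a map $T$ to $E$. A linear map on the zero space has norm $0$. We put $g_t(x):=A_tx+B_t$ and, for $s\le t$,
\[
\Pi_{t,s}:=A_t\cdots A_{s+1},\qquad g_{t,s}:=g_t\circ\cdots\circ g_{s+1}.
\]
The $k$th exterior power of $\bR^m$ is $\Lambda^k$, with $\Lambda^0=\bR$, and $T^{(k)}$ is the map induced by $T$ on $\Lambda^k$. Complex equations are included by identifying $\mathbb C^m$ with $\bR^{2m}$.

\section{Main results}\label{S2}

A sequence $(X_t)_{t\in\bZ}$ is called a \emph{factor} if $X_t=\varphi((\xi_{t+j})_{j\in\bZ})$ a.s.\ for a fixed Borel map $\varphi$. Factors are strictly stationary and ergodic, jointly with $\xi$.

A factor $(S_t)$ of linear subspaces of $\bR^m$ is \emph{stable} if $A_tS_{t-1}\subset S_t$ and, for some $\eps>0$,
\[
\plim_{n\to\infty}\ e^{\eps n}\,\|\Pi_{n,0}|S_0\|=0 .
\]
A factor $(U_t)$ of linear subspaces is \emph{unstable} if $A_t$ maps $U_{t-1}$ bijectively onto $U_t$ and, for some $\eps>0$,
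\[
\plim_{n\to\infty}\ e^{\eps n}\,\|(\Pi_{n,0}|U_0)^{-1}\|=0 .
\]

\begin{proposition}\label{prop}
There are a largest stable factor $(S_t)$ and a largest unstable factor $(U_t)$. Their dimensions are a.s.\ constant, and $U_t\cap S_t=\{0\}$. Moreover, $U_t$ is a function of $(A_j)_{j\le t}$ and $S_t$ is a function of $(A_j)_{j>t}$.
\end{proposition}

From now on $U_t$ and $S_t$ denote these subspaces, and $k:=\dim U_t$, $l:=\dim S_t$. For $x\in U_t\oplus S_t$ we write $x=x^u+x^s$ for the corresponding decomposition. If $\bE\log^+\|A_0\|<\infty$, then $U_t$ and $S_t$ are the sums of the Oseledets spaces with positive and with negative exponents (see Section \ref{S6}).

Let $u_t\in\Lambda^k$ be a unit $k$-vector representing $U_t$, chosen as a fixed Borel function of $U_t$, and let $\cS_t:=S_t\wedge\Lambda^k\subset\Lambda^{k+1}$. Define
\begin{align*}
\cM&:=\mbox{the smallest deterministic subspace of $\Lambda^k$ containing $u_0$ a.s.},\\
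\cL&:=\{z\in\Lambda^{k+1}:\ z\in\cS_0\ \mbox{a.s.}\}.
\end{align*}
Since $A_1$ is independent of $u_0$ and $A_1^{(k)}u_0\in\bR u_1$, we have $A_t^{(k)}\cM\subset\cM$ a.s. A deterministic linear map $F:\cM\to\Lambda^{k+1}$ is \emph{admissible} if a.s.\ there is a vector $f_t\in\bR^m$ such that
\begin{equation}\label{adm}
Fu-f_t\wedge u\in\cS_t\qquad\mbox{for all }u\in\cM.
\end{equation}
We take $f_t$ to be the solution of \eqref{adm} of smallest norm. It is a factor and a function of the matrices alone. The admissible maps form a finite dimensional vector space which, like $\cM$ and $\cL$, depends only on the distribution of $A_0$.

\begin{theorem}\label{thm-main} {\rm [Existence and uniqueness]}\\
Let $(A_t,B_t)_{t\in\bZ}$ be any i.i.d.\ sequence. Equation \eqref{eq} has a strictly stationary solution if and only if there is an admissible map $F$ with the following two properties.
\begin{enumerate}
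\item[(i)] Almost surely,
\begin{equation}\label{cob}
B_0\wedge A_0^{(k)}u-FA_0^{(k)}u+A_0^{(k+1)}Fu\in\cL\qquad\mbox{for all }u\in\cM .
\end{equation}
\item[(ii)] With $R_t:=B_t+A_tf_{t-1}-f_t$, which lies in $U_t\oplus S_t$ by (i), both series
\begin{equation}\label{series}
\sum_{j=0}^\infty\Pi_{0,-j}R^s_{-j}\qquad\mbox{and}\qquad\sum_{j=1}^\infty(\Pi_{j,0}|U_0)^{-1}R^u_j
\end{equation}
converge in probability.
\end{enumerate}
In that case
\begin{equation}\label{sol}
Y_t=f_t+\sum_{j=0}^\infty\Pi_{t,t-j}R^s_{t-j}-\sum_{j=1}^\infty(\Pi_{t+j,t}|U_t)^{-1}R^u_{t+j}
\end{equation}
is a strictly stationary solution, and every solution which is a factor is of this form.

Suppose that a strictly stationary solution exists, and that the probability space carries a uniform random variable independent of $\xi$. Then the strictly stationary solution is unique if and only if
\begin{equation}\label{Sigma}
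\Sigma_t=A_t\Sigma_{t-1}A_t^T,\qquad t\in\bZ,
\end{equation}
has no non-zero positive semidefinite solution which is a factor.
\end{theorem}

Condition (i) is a linear system for the entries of $F$, and it involves only one step of the recursion. If $k=0$, then $F$ is a vector $x\in\bR^m$, and (i) is the familiar degeneracy condition $B_0=x-A_0x$, taken modulo $\cL$. Equation \eqref{Sigma} is itself of the form \eqref{eq}, so its factor solutions are listed by the first part of the theorem.

We call a set $X\subset\bR^m$ \emph{invariant} if $g_0(X)\subset X$ a.s. In the absence of suitable invariant sets the map $F$ disappears from the criterion.

\begin{theorem}\label{thm-irr} {\rm [Irreducible equations]}\\
Assume one of the following.
\begin{enumerate}
\item[(a)] The only non-empty invariant real algebraic set is $\bR^m$.
\item[(b)] No proper affine subspace is invariant, $A_0$ is a.s.\ invertible, and every linear subspace which is a.s.\ preserved by $A_0$ has a complement with the same property.
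\item[(c)] With positive probability, the conditional distribution of $B_0$ given $A_0$ is not concentrated on an affine hyperplane.
\end{enumerate}
Then \eqref{eq} has a strictly stationary solution if and only if
\[
\bR^m=U_0\oplus S_0\quad\mbox{a.s.}
\]
and the series \eqref{series} converge in probability with $R_t=B_t$. The solution is then unique, and it is given by \eqref{sol} with $f_t=0$.
\end{theorem}

In (a), algebraic sets cannot be replaced by affine subspaces; see Remark \ref{rem-quadric}.

Letac's principle \cite{Let} produces a stationary solution whenever the backward iterates $g_{0,s}(x)$ converge as $s\to-\infty$. The last theorem says that a two-sided version of this principle is necessary as well as sufficient.

\begin{theorem}\label{thm-bvp} {\rm [Boundary value problems]}\\
Let $(A_t,B_t)_{t\in\bZ}$ be any i.i.d.\ sequence. Equation \eqref{eq} has a strictly stationary solution if and only if there are deterministic affine subspaces $L^-,L^+\subset\bR^m$ such that for all $s<t$ the problem
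\begin{equation}\label{bvp}
y_j=A_jy_{j-1}+B_j\quad(s<j\le t),\qquad y_s\in L^-,\quad y_t\in L^+,
\end{equation}
has a.s.\ a unique solution $(y_j^{s,t})$, and $y_0^{s,t}$ converges in probability as $s\to-\infty$ and $t\to\infty$. Every factor solution is such a limit, with $\dim L^-=k$ and $\dim L^+=m-k$.
\end{theorem}

\section{Proof of Theorem \ref{thm-main}}\label{S3}

Two elementary facts will be used repeatedly.
\begin{enumerate}
\item[(D)] An integer valued factor which is a.s.\ monotone in $t$ is a.s.\ equal to a constant. In particular, if a factor of subspaces satisfies $E_t\subset A_tE_{t-1}$, then $A_t$ maps $E_{t-1}$ bijectively onto $E_t$. The same holds for affine subspaces and $g_t$.
\item[(N)] For subspaces $E_1,\dots,E_N$ there is $c<\infty$ such that $\|T|\sum_iE_i\|\le c\max_i\|T|E_i\|$ for all linear maps $T$ defined on $\sum_iE_i$.
\end{enumerate}

\subsection{The stable and unstable subspaces}

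\begin{proof}[Proof of Proposition \ref{prop}]
By (N), the sum of two stable factors is stable. If $(E_t)$ is stable, so is $E_t':=\bigcup_{n\ge t}\Pi_{n,t}^{-1}E_n$, because this increasing union is attained at a finite $n$. Since $A_t^{-1}E'_t=E'_{t-1}$, the codimension of $E_t'$ is monotone, and hence constant by (D). Among the stable factors of constant dimension choose one of maximal dimension. It contains every stable factor.

Unstable factors have constant dimension. By (D), $A_t$ acts bijectively on the sum of two of them. By stationarity, instability can be expressed through the maps $(\Pi_{0,-n}|U_{-n})^{-1}$, which are all defined on $U_0$. So (N) shows that the sum is unstable, and an unstable factor of maximal dimension is the largest one. On the event $U_0\cap S_0\ne\{0\}$ we have
\[
1\le\|(\Pi_{n,0}|U_0)^{-1}\|\,\|\Pi_{n,0}|S_0\|\qquad\mbox{for all }n,
\]
so this event is null.

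Let $\widetilde S_t$ be the smallest subspace which is measurable with respect to $\cG_t:=\sigma(A_j:j>t)$ and contains $S_t$ a.s. Since $A_t^{-1}\widetilde S_t$ is $\cG_{t-1}$-measurable and contains $S_{t-1}$, we have $A_t\widetilde S_{t-1}\subset\widetilde S_t$. Take copies $\xi^1,\xi^2,\dots$ of $\xi$ which are conditionally independent given $\cG_0$. They share the products $\Pi_{n,0}$, $n\ge 0$. Almost surely, $\widetilde S_0$ is the sum of finitely many of the corresponding subspaces $S_0^i$. By (N), $(\widetilde S_t)$ is stable, so $\widetilde S_t=S_t$.

Similarly, let $\widetilde U_t$ be the smallest $\sigma(A_j:j\le t)$-measurable subspace containing $U_t$. Then $\widetilde U_t\subset A_t\widetilde U_{t-1}$, so $A_t$ acts bijectively by (D). For copies $\xi^i$ which are conditionally independent given $(A_j)_{j\le0}$, we have $U^i_{-n}\subset\widetilde U_{-n}$ for $n\ge0$, and $\widetilde U_0=\sum_iU^i_0$. Applying (N) to $(\Pi_{0,-n}|\widetilde U_{-n})^{-1}$ shows that $(\widetilde U_t)$ is unstable. Hence $\widetilde U_t=U_t$.
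\end{proof}

The kernel of the natural map $\Lambda^{k+1}\to\Lambda^{k+1}(\bR^m/S_t)$ is $\cS_t$. Since $U_t\cap S_t=\{0\}$, it follows that
\begin{equation}\label{wedge}
x\wedge u_t\in\cS_t\quad\Longleftrightarrow\quad x\in U_t\oplus S_t .
\end{equation}
Suppose that $(h_t)$ is any sequence satisfying \eqref{adm} in place of $(f_t)$. We have $A_t^{(k)}\cM\subset\cM$ and $A_t^{(k+1)}\cS_{t-1}\subset\cS_t$. Therefore, for $u\in\cM$ and modulo $\cS_t$,
\begin{equation}\label{ident}
B_t\wedge A_t^{(k)}u-FA_t^{(k)}u+A_t^{(k+1)}Fu\equiv(B_t+A_th_{t-1}-h_t)\wedge A_t^{(k)}u .
\end{equation}

\subsection{The necessity of the conditions}

The first step replaces an arbitrary solution by a factor. A process is called \emph{tight} if its one-dimensional marginal distributions form a tight family.

\begin{lemma}\label{lem-factor}
If \eqref{eq} has a tight solution $Y$, then it has a solution $Y^*$ which is a factor. If $(\xi,Y)$ is jointly stationary, then $Y_0^*$ can be chosen so that a.s.\ it belongs to every closed convex set $C$ with $\bP(Y_0\in C\mid\xi)>m/(m+1)$.
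\end{lemma}

\begin{proof}
Average the laws of $(\xi_{t+n},Y_{t+n})_{t\in\bZ}$ over $n=1,\dots,N$. These averages are tight. Any limit point is shift invariant, has the correct $\xi$-marginal, and is carried by the closed set on which \eqref{eq} holds. A factor can be transferred to any space carrying $\xi$, so we may assume joint stationarity.

For a probability measure $\nu$ on $\bR^m$, let $\aff\nu$ be the affine hull of its support. Let $D(\nu)$ be the intersection of all closed convex sets of $\nu$-measure greater than $m/(m+1)$; this is the construction behind Rado's centrepoint theorem \cite{R}. Any $m+1$ of these sets intersect, and some of them are compact. By Helly's theorem, $D(\nu)$ is a non-empty compact convex subset of $\aff\nu$. Let $c(\nu)$ be its centroid, computed in the affine hull of $D(\nu)$. The map $c$ is Borel, because it suffices to intersect over polytopes with rational vertices. If an affine map $g$ is injective on $\aff\nu$, then $D(g\nu)=gD(\nu)$, and hence $c(g\nu)=g(c(\nu))$.

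The conditional distributions $\nu_t$ of $Y_t$ given $\xi$ form a factor, and $\nu_t=g_t\nu_{t-1}$. By (D), $g_t$ is injective on $\aff\nu_{t-1}$. Thus $Y_t^*:=c(\nu_t)$ solves \eqref{eq}.
\end{proof}

The next lemma is a variant, without moments, of an argument of Bougerol and Picard \cite{BP}.

\begin{lemma}\label{lem-exp}
Let $(M_t,I_t)_{t\in\bZ}$ be stationary and ergodic, where $M_t$ is a square matrix, $I_t\in\{0,1\}$ and $\bP(I_0=1)>0$. Suppose that $I_{-n}\|M_0\cdots M_{-n+1}\|\to0$ a.s. Then there is $\eps>0$ such that $e^{\eps n}\|M_0\cdots M_{-n+1}\|\to0$ in probability. If $I_t\equiv1$, the convergence is almost sure.
\end{lemma}

\begin{proof}
Call $t$ good if $I_t=1$ and $\sup_{n\ge1}I_{t-n}\|M_t\cdots M_{t-n+1}\|\le K$, where $K$ is so large that good times have positive probability. Let $\tau_0>\tau_1>\cdots$ be the good times $\le0$, and put $N_r:=M_{\tau_{r-1}}\cdots M_{\tau_r+1}$.

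Given $\tau_0=0$, the sequence $(N_r)$ is stationary and ergodic. Its products $N_1\cdots N_r$ have norm at most $K$ and tend to $0$ a.s. By Fatou's lemma, $\log\|N_1\cdots N_r\|$ has negative expectation for some $r$. The subadditive ergodic theorem then shows that these products decay at a deterministic exponential rate. Also, $\tau_r/r$ converges to a negative constant. Both conclusions remain true without conditioning on $\tau_0=0$.

Let $\tau(n)$ be the smallest good time $\ge-n$. We have shown that $\|M_{\tau_0}\cdots M_{\tau(n)+1}\|\le e^{-2\eps n}$ for some $\eps>0$ and all large $n$, a.s. The product $M_0\cdots M_{\tau_0+1}$ does not depend on $n$. The product $M_{\tau(n)}\cdots M_{-n+1}$ has a distribution which does not depend on $n$, and its norm is at most $\max(1,K)$ if $I_t\equiv1$.
\end{proof}

Put $\cF_t^-:=\sigma(\xi_j:j\le t)$ and $\cF_t^+:=\sigma(\xi_j:j>t)$. The following lemma is the key to the theorem.

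\begin{lemma}\label{lem-key}
Let $Y$ be a factor solution. Then $Y_t+U_t$ is $\cF_t^-$-measurable and $Y_t+S_t$ is $\cF_t^+$-measurable.
\end{lemma}

\begin{proof}
Let $\nu_t^\pm$ be the conditional distribution of $Y_t$ given $\cF_t^\pm$, and let $V_t^\pm:=\aff\nu_t^\pm$. Then $V_t^\pm$ is the smallest $\cF_t^\pm$-measurable affine subspace which contains $Y_t$ a.s. Let $E_t^\pm$ be the linear subspace parallel to it.

The subspace $g_tV^-_{t-1}$ is $\cF_t^-$-measurable and contains $Y_t$, so it contains $V_t^-$. By (D),
\begin{equation}\label{bij}
g_t\mbox{ maps $V^-_{t-1}$ bijectively onto }V_t^- .
\end{equation}
The subspace $g_t^{-1}V_t^+$ is $\cF_{t-1}^+$-measurable and contains $Y_{t-1}$, so $g_tV^+_{t-1}\subset V_t^+$. It follows that the conditional distributions of $Y_0$ given $\cF^+_{-n}$ and given $\cF_n^-$ are
\[
g_{0,-n}\,\nu^+_{-n}\qquad\mbox{and}\qquad(g_{n,0}|V_0^-)^{-1}\nu_n^- ,
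\]
respectively. Since $Y_0$ is a function of $\xi$, martingale convergence shows that both tend weakly to the Dirac measure at $Y_0$, a.s.

For a probability measure $\nu$ whose affine hull is parallel to $E\ne\{0\}$, put
\[
\rho(\nu):=\min_{e\in E,\ \|e\|=1}\iint\min(1,|\langle e,x-x'\rangle|)\,\nu(dx)\,\nu(dx') .
\]
This is positive by compactness. Put $\rho(\nu):=1$ if $E=\{0\}$. For a linear map $T$ on $E$, taking for $e$ a leading right singular vector gives
\[
\iint\min(1,\|T(x-x')\|)\,\nu(dx)\,\nu(dx')\ge\rho(\nu)\min(1,\|T\|).
\]
Consequently, almost surely,
\[
\rho(\nu^+_{-n})\min(1,\|\Pi_{0,-n}|E^+_{-n}\|)\to0,\qquad
\rho(\nu^-_n)\min(1,\|(\Pi_{n,0}|E_0^-)^{-1}\|)\to0 .
\]

Let $Q_t^\pm$ be the orthogonal projection onto $E_t^\pm$, and let $\delta>0$ be small. Lemma \ref{lem-exp}, with $M_t=A_tQ^+_{t-1}$ and $I_t=\mathbf 1\{\rho(\nu_t^+)\ge\delta\}$, shows that $(E_t^+)$ is stable. With $M_t=(A_{1-t}|E^-_{-t})^{-1}Q^-_{1-t}$ and $I_t=\mathbf 1\{\rho(\nu^-_{-t})\ge\delta\}$, it shows that $(E_t^-)$ is unstable. Hence $E_t^+\subset S_t$ and $E_t^-\subset U_t$. Therefore $Y_t+U_t=V_t^-+U_t$ and $Y_t+S_t=V_t^++S_t$, and Proposition \ref{prop} completes the proof.
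\end{proof}

Suppose now that \eqref{eq} has a strictly stationary solution. By Lemma \ref{lem-factor} it has a factor solution. Let $Y$ be any factor solution. Write $Y_0=y(\xi^-,\xi^+)$, where $\xi^-=(\xi_j)_{j\le0}$ and $\xi^+=(\xi_j)_{j>0}$ are independent, and write $u_0=u(\xi^-)$. By Lemma \ref{lem-key} there are Borel maps $W^\pm$ and $w$ such that a.s.
\begin{equation}\label{W}
Y_0+U_0=W^-(\xi^-),\qquad Y_0+S_0=W^+(\xi^+),\qquad Y_0\wedge u_0=w(\xi^-).
\end{equation}
By Fubini's theorem, almost every value $\eta$ of $\xi^-$ satisfies $u(\eta)\in\cM$ and
\[
y(\eta,\xi^+)\wedge u(\eta)=w(\eta),\qquad y(\eta,\xi^+)\in W^+(\xi^+)\qquad\mbox{a.s.}
\]
For such $\eta$,
\[
w(\eta)-Y_0\wedge u(\eta)=(y(\eta,\xi^+)-Y_0)\wedge u(\eta)\in\cS_0\quad\mbox{a.s.}
\]
By the minimality of $\cM$, we can choose such values $\eta_1,\dots,\eta_r$ for which the vectors $u(\eta_i)$ form a basis of $\cM$. Define $F$ by $Fu(\eta_i):=w(\eta_i)$. By linearity and stationarity,
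\begin{equation}\label{FY}
Fu-Y_t\wedge u\in\cS_t\qquad\mbox{for all }u\in\cM,\ t\in\bZ,\quad\mbox{a.s.}
\end{equation}
Thus $F$ is admissible. Taking $h_t=Y_t$ in \eqref{ident} shows that the left side of \eqref{cob} lies in $\cS_0$ a.s. It is a function of $\xi_0$, and so it is independent of $\cS_0$. By Fubini's theorem it lies in $\cL$ a.s., which is (i).

By \eqref{adm}, \eqref{FY} and \eqref{wedge}, the factor $X_t:=Y_t-f_t$ takes values in $U_t\oplus S_t$. It satisfies $X_t=A_tX_{t-1}+R_t$. Iterating the two components of this equation gives
\begin{equation}\label{iter}
\begin{aligned}
X_0^s&=\sum_{j=0}^{n-1}\Pi_{0,-j}R^s_{-j}+\Pi_{0,-n}X^s_{-n},\\
X_0^u&=-\sum_{j=1}^n(\Pi_{j,0}|U_0)^{-1}R^u_j+(\Pi_{n,0}|U_0)^{-1}X^u_n .
\end{aligned}
\end{equation}
The last term in each line tends to $0$ in probability, because $(X_t^s)$ and $(X_t^u)$ are stationary. This proves (ii) and shows that $Y$ is given by \eqref{sol}.

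\subsection{The sufficiency of the conditions}\label{S-suff}

Let $F$ be admissible and satisfy (i). Take $h_t=f_t$ and $u=u_{t-1}$ in \eqref{ident}. Since $A_t^{(k)}u_{t-1}$ is a non-zero multiple of $u_t$, and $\cL\subset\cS_t$, we obtain $R_t\wedge u_t\in\cS_t$. By \eqref{wedge}, $R_t\in U_t\oplus S_t$.

If (ii) holds as well, then \eqref{sol} defines a factor. Its second term solves $X_t=A_tX_{t-1}+R_t^s$. Its third term, including the sign, solves $X_t=A_tX_{t-1}+R_t^u$. Adding these to $f_t=A_tf_{t-1}+B_t-R_t$ gives \eqref{eq}.

We note for later use that $f_t$ may be replaced by $f_t+h_t$, for any factor $h_t\in U_t\oplus S_t$. By the computation in \eqref{iter}, this changes neither the validity of (ii) nor the process \eqref{sol}.

\subsection{The uniqueness of the solution}

Let $\Sigma$ be a non-zero positive semidefinite factor solution of \eqref{Sigma}. By (D), $A_t$ maps the range of $\Sigma_{t-1}$ bijectively onto the range of $\Sigma_t$. Put $H_0:=\Sigma_0^{1/2}Z$, with $Z$ standard normal and independent of $\xi$. Extend $H_0$ within these ranges to a solution of $H_t=A_tH_{t-1}$. Given $\xi$, each $H_t$ has distribution $N(0,\Sigma_t)$ and determines the whole sequence $H$. Hence $(\xi,H)$ is jointly stationary, and adding $H$ to \eqref{sol} gives a second strictly stationary solution.

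Conversely, let $H$ be the difference of two distinct strictly stationary solutions. It is a tight solution of $H_t=A_tH_{t-1}$, although it need not be stationary. On an extension of the probability space take processes $H^{s,i}$, $s\in\bZ$, $i\in\bN$, which are conditionally independent given $\xi$, and such that $(\xi,H^{s,i})$ has the law of $(\xi_{t+s},H_{t+s})_{t\in\bZ}$. Let $D_t$ be the span of all the vectors $H_t^{s,i}$. It is a.s.\ the sum over $s$ of the linear spans of their conditional distributions given $\xi$. Time shifts permute the index $s$, so $(D_t)$ is a factor. We have $A_tD_{t-1}=D_t$. By (D), $D_t$ has constant positive dimension, and the recursion induces bijections $T_{t,s}:D_s\to D_t$ for all $s,t\in\bZ$.

Finitely many of the vectors $H_0^{s,i}$ span $D_0$, and each $H^{s,i}$ is tight. So $(\|T_{t,0}\|)_{t\in\bZ}$ is tight by (N). The same holds for $\|T_{t,0}^{-1}\|$, which has the distribution of $\|T_{-t,0}\|$. For a measurably chosen unit vector $v\in D_0$, both $\|T_{t,0}v\|$ and its reciprocal are therefore tight.

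Averaging as in Lemma \ref{lem-factor} gives a solution $H'$ of the homogeneous equation which is jointly stationary with $\xi$ and has $H_0'\ne0$ a.s. Apply that lemma to the solution $H'_t(H'_t)^T$ of \eqref{Sigma}, and to the convex sets of positive semidefinite matrices with trace at least $\delta$, for $\delta>0$. It yields a non-zero positive semidefinite factor solution. This completes the proof of Theorem \ref{thm-main}.

\section{Proof of Theorem \ref{thm-irr}}\label{S4}

Suppose first that $k+l=m$. Then $\cL=\Lambda^{k+1}$, so every $F$ is admissible and satisfies (i), and $f_t=0$. The criterion of Theorem \ref{thm-main} is then the one stated. The difference $H$ of two strictly stationary solutions has tight components $H^s$ and $H^u$. So \eqref{iter}, with $R=0$, gives $H=0$. It remains to show that, under each of (a)--(c), the existence of a factor solution $Y$ implies $k+l=m$.

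\subsection{The case (a)}

Let $\mathcal I$ be the ideal of real polynomials $p$ with $p(Y_0)=0$ a.s. Its zero set $X$ is non-empty. We claim that $X$ is invariant.

Let $p\in\mathcal I$, and let $v(x)$ be the vector of all monomials in $x$ of degree at most $\max(1,\deg p)$. Then $v(g_t(x))=\widetilde g_t(v(x))$, where $\widetilde g_t$ is an affine map depending only on $\xi_t$. So $v(Y_t)$ is a factor solution of an equation of the form \eqref{eq}. Let $\widetilde V_t^-$ be the affine subspaces which \eqref{bij} provides for this equation.

Regard $p$ as a linear function of $v$. Its zero set is deterministic and contains $v(Y_1)$, so it contains $\widetilde V_1^-=\widetilde g_1\widetilde V_0^-$. Now $\xi_1$ is independent of $\widetilde V_0^-$, and $v(Y_0)\in\widetilde V_0^-$. By Fubini's theorem, $p\circ g\in\mathcal I$ for almost every value $g$ of $g_1$. Since $\mathcal I$ is finitely generated, the claim follows. By (a), $X=\bR^m$, so no non-zero polynomial vanishes a.s.\ at $Y_0$.

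Suppose that $k+l<m$. Represent an affine subspace by the pair $(Q,x)$, where $Q$ is the orthogonal projection onto its direction and $x$ is its point of smallest norm. The affine subspaces of a given dimension then form a smooth real algebraic set. Let $\cX^\pm$ be the smallest algebraic set which a.s.\ contains the subspace $W^\pm(\xi^\pm)$ of \eqref{W}. These two random subspaces are independent and meet at $Y_0$. Their representatives therefore satisfy
\[
\operatorname{rank}\,(Q^-,\ Q^+,\ x^--x^+)\le k+l\quad\mbox{a.s.}
\]
This is an algebraic condition. By Fubini's theorem, applied in each variable in turn, it holds on all of $\cX^-\times\cX^+$.

Let $\mathcal O$ be the relatively open set of pairs in $\cX^-\times\cX^+$ whose directions intersect only in $0$. Each pair $(W,W')\in\mathcal O$ meets in exactly one point $\iota(W,W')$. The map $\iota$ is semialgebraic. It is the restriction of a smooth map, namely of the map giving the point of $W$ closest to $W'$.

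Decompose $\cX^-$ and $\cX^+$ into finitely many smooth manifolds, and consider $\iota$ on the product of two of them. If $W$ moves and $W'$ is fixed, then $\iota$ stays in $W'$. If $W'$ moves and $W$ is fixed, then $\iota$ stays in $W$. So the derivative of $\iota$ has rank at most $k+l<m$. By Sard's theorem, $\iota(\mathcal O)$ is a Lebesgue null set. Being semialgebraic, it lies in a proper algebraic set (see \cite[Chapter 2]{BCR} for these facts on semialgebraic sets). But $Y_0\in\iota(\mathcal O)$ a.s., which is a contradiction.

\subsection{The cases (b) and (c)}

We show that (b) implies (a). Let $X$ be a non-empty invariant algebraic set. If $g$ is an invertible affine map with $gX\subset X$, then $gX=X$, because the decreasing sequence of algebraic sets $g^nX$ stabilizes. So $X$ is preserved by the smallest real algebraic group $H$ of affine maps which contains $g_0$ a.s.

The linear parts of $H$ act completely reducibly. Hence the unipotent radical of $H$ has trivial linear part, and it consists of the translations by a subspace $T$ which the linear parts preserve. The quotient $H/T$ is reductive, so its linear action on $(\bR^m/T)\oplus\bR$ is completely reducible. Thus $H$ has a fixed point in $\bR^m/T$, that is, an invariant affine subspace parallel to $T$. By (b), $T=\bR^m$, and so $X=\bR^m$.

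Finally assume (c). By Theorem \ref{thm-main}, $B_0$ lies a.s.\ in $f_0-A_0f_{-1}+U_0+S_0$. This affine subspace has dimension $k+l$ and is a function of $(A_t)_{t\in\bZ}$. Conditioning on the matrices shows that $k+l=m$.

\section{Proof of Theorem \ref{thm-bvp}}\label{S5}

Suppose that $L^\pm$ exist. By stationarity, $y_j^{s,t}$ converges in probability for each $j$, and the limits form a factor. Passing to the limit in \eqref{bvp} shows that this factor solves \eqref{eq}.

For the converse we need two facts about the matrices. Write $\Pi_{t,s}^{(k)}u_s=a_{t,s}u_t$, where $a_{t,s}\ne0$, and put
\[
N_{t,s}:=a_{t,s}^{-1}\,\Pi^{(k)}_{t,s}|\cM .
\]
Then $N_{t,s}u_s=u_t$ and $N_{t,s}=N_{t,r}N_{r,s}$ for $s\le r\le t$.

Let $\xi'$ agree with $\xi$ at positive times, and let $(\xi'_j)_{j\le0}$ be an independent copy of $\xi^-$. We call $\xi'$ a \emph{resampled sequence}, and mark the objects computed from it by a prime. Then $N_{n,0}u_0'=c_nu_n'$, with $c_n=a'_{n,0}/a_{n,0}$. Approximating $u_0$ by functions of finitely many coordinates shows that, as $n\to\infty$,
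\begin{equation}\label{sync}
u_n-u_n'\to0\ \mbox{in probability},\qquad\bP(\mathbf 1_E(u_n)\ne\mathbf 1_E(u_n'))\to0
\end{equation}
for every Borel set $E$. If we resample infinitely often, independently, then a.s.\ finitely many of the resulting vectors $u_0'$ span $\cM$. By (N), a sequence of random linear maps on $\cM$, each a function of $\xi$, is therefore tight (or tends to $0$ in probability) as soon as its values at $u_0'$ have this property.

\begin{lemma}\label{lem-tight}
The sequences $(c_n)$, $(1/c_n)$ and $(N_{n,0})$ are tight.
\end{lemma}

\begin{proof}
By symmetry and the preceding observation, it suffices to treat $(c_n)$. Let $D=\dim\cM$ and $\eps>0$. The linear subspaces of $\cM$ form a Vapnik--\v Cervonenkis class, since every shattered set is linearly independent. Their indicator functions are therefore totally bounded in $L^1$ of the law of $u_0$ \cite[Theorem 2.6.4]{VW}. So the second limit in \eqref{sync} is uniform over subspaces $E$. Fix $r$ for which all these probabilities are at most $\eps$ at $n=r$.

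We claim that there is $K$ such that, for all linear maps $T$ of $\cM$,
\begin{equation}\label{claim}
\bP(\|Tu_r'\|>K\|Tu_r\|)\le(D+1)\eps .
\end{equation}
Otherwise choose a violating map $T_K$ for each $K\in\bN$. By passing to subsequences at most $D$ times, we obtain subspaces $\cM=E_0\supsetneq\cdots\supsetneq E_p$ with the following properties. All $T_K$ vanish on $E_p$, and for $i<p$ the maps $(T_K|E_i)/\|T_K|E_i\|$ converge to a map with kernel $E_{i+1}$. If $u_r$ and $u_r'$ belong to the same members of this chain, then the event in \eqref{claim}, with $T=T_K$, fails for large $K$. The remaining case has probability at most $D\eps$. This is a contradiction.

For $n\ge r$, apply \eqref{claim} with $T=\Pi^{(k)}_{n,r}|\cM$, which is independent of $(u_r,u_r')$. This gives $\bP(|c_n|>K|c_r|)\le(D+1)\eps$, and tightness follows.
\end{proof}

\begin{lemma}\label{lem-rank}
There is a random linear functional $\phi$ on $\cM$, depending only on $\xi$, such that $N_{n,0}-u_n\phi\to0$ in probability and $\phi(u_0')\ne0$ a.s.
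\end{lemma}

\begin{proof}
Put $\phi_n:=u_n^TN_{n,0}$ and $Z_n:=N_{n,0}-u_n\phi_n$. By \eqref{sync} and Lemma \ref{lem-tight}, $Z_nu_0'\to0$ in probability. Hence $Z_n\to0$ in probability. For $n\ge r$ we have $N_{n,0}=u_n\phi_r+N_{n,r}Z_r$, so that
\[
\phi_n-\phi_r=u_n^TN_{n,r}Z_r .
\]
The family $(N_{n,r})$ is tight, so $(\phi_n)$ is a Cauchy sequence in probability. Let $\phi$ be its limit. Then $c_n\to\phi(u_0')$ in probability, and this limit is a.s.\ non-zero because $(1/c_n)$ is tight.
\end{proof}

Now let $Y$ be a factor solution, which exists by Lemma \ref{lem-factor} if there is a strictly stationary solution. Choose a linear map $\pi:\bR^m\to\bR^k$ which is a.s.\ injective on $U_0$; Lebesgue almost every map has this property. Put $L^+:=\ker\pi$. By Fubini's theorem and \eqref{W}, we can fix a value $\eta$ of $\xi^-$ such that $L^-:=W^-(\eta)$, its direction $U^\circ$ and the vector $u^\circ:=u(\eta)\in\cM$ satisfy, a.s.,
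\[
\phi(u^\circ)\ne0,\qquad\pi\Pi_{n,0}\mbox{ is injective on $U^\circ$ for all }n\ge0,\qquad L^-\cap(Y_0+S_0)\ne\emptyset .
\]
The second property shows that \eqref{bvp} has a.s.\ a unique solution.

Let $x_s$ be the point of smallest norm in $L^-\cap(Y_s+S_s)$. Then $x_s-Y_s$ is a factor with values in $S_s$. Hence $g_{j,s}(x_s)-Y_j\to0$ in probability as $j-s\to\infty$. For $s<0<t$,
\[
y_0^{s,t}=g_{0,s}(x_s)-J_{s,t}\,\pi\,g_{t,s}(x_s),
\]
where $J_{s,t}$ is the inverse of the restriction of $T_t:=\pi\Pi_{t,0}$ to $\Pi_{0,s}U^\circ$. It remains to prove that $J_{s,t}\to0$ in probability. This is trivial for $k=0$, so let $k\ge1$.

For $v=v_1\wedge\cdots\wedge v_k$ and $z\in\bR^k$ put
\begin{align*}
\Delta_t(v)&:=a_{t,0}^{-1}\det(T_tv_1,\dots,T_tv_k),\\
\Gamma_t(v)z&:=a_{t,0}^{-1}\sum_{i=1}^kv_i\det(T_tv_1,\dots,T_tv_{i-1},z,T_tv_{i+1},\dots,T_tv_k).
\end{align*}
Both expressions are alternating and multilinear in the $v_i$, so they extend linearly to $\Lambda^k$. On $\cM$ we have $\Delta_t=\pi^{(k)}N_{t,0}$. By Cramer's rule, the inverse of $T_t$ on the span of the $v_i$ is $\Gamma_t(v)/\Delta_t(v)$. For a resampled sequence this gives
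\[
\|\Gamma_t(u_0')\|\le|\Delta_t(u_0')|\ \|(\Pi_{t,0}|U_0')^{-1}\|\ \|(\pi|U_t')^{-1}\| .
\]
The first and third factors are tight, and the second tends to $0$ in probability. Hence $\Gamma_t|\cM\to0$ in probability.

The tight vector $N_{0,s}u^\circ\in\cM$ represents $\Pi_{0,s}U^\circ$. Therefore
\[
J_{s,t}=\frac{\Gamma_t(N_{0,s}u^\circ)}{\pi^{(k)}N_{t,s}u^\circ}.
\]
The numerator tends to $0$ in probability. The denominator has the distribution of $\pi^{(k)}N_{t-s,0}u^\circ$. By Lemma \ref{lem-rank}, this differs from $\phi(u^\circ)\,\pi^{(k)}u_{t-s}$ by a term tending to $0$ in probability, so its reciprocal is tight. Thus $J_{s,t}\to0$ and $y_0^{s,t}\to Y_0$ in probability.

\section{Discussion and consequences of main results}\label{S6}

In general we have not reduced condition (ii) of Theorem \ref{thm-main} to an integral test like that of Goldie and Maller. More can be said in two situations. The first is the classical random coefficient autoregression, in which the noise is independent of the matrices. No moment of $A_0$ is needed here.

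If $k+l=m$, let $P_t^u$ and $P_t^s$ be the projections of the splitting $\bR^m=U_t\oplus S_t$, and put
\[
G_{t,j}:=\Pi_{t,j}P_j^s\quad(j\le t),\qquad G_{t,j}:=-(\Pi_{j,t}|U_t)^{-1}P_j^u\quad(j>t).
\]

\begin{corollary}\label{cor-ind}
Let $B_0$ be independent of $A_0$ and not concentrated on an affine hyperplane. Then \eqref{eq} has a strictly stationary solution if and only if $k+l=m$ and $G_{0,j}B_j\to0$ a.s.\ as $|j|\to\infty$. In that case $G_{0,j}$ and $G_{0,j}B_j$ decay exponentially a.s., and the unique solution is $Y_t=\sum_jG_{t,j}B_j$. If $\bE\log^+\|B_0\|<\infty$, the condition is equivalent to $k+l=m$ and $G_{0,j}\to0$ a.s.
\end{corollary}

\begin{proof}
Theorem \ref{thm-irr}(c) applies. By compactness, there is $\delta>0$ such that $\bP(\|TB_0\|\ge\delta\|T\|)\ge\delta$ for all matrices $T$. The same holds for the symmetrization of $B_0$.

Suppose that a solution exists, and let $(B_j')$ be an independent copy of the noise. The two halves of $\sum_jG_{0,j}(B_j-B_j')$ converge in probability, and hence a.s.\ along a subsequence. Given the matrices, their terms are independent and symmetric. By L\'evy's inequality they converge a.s. The Borel--Cantelli lemmas, applied conditionally on the matrices, now give first $G_{0,j}\to0$ and then $G_{0,j}B_j\to0$ a.s.

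Conversely, let $G_{0,j}B_j\to0$ a.s. As before, $G_{0,j}\to0$ a.s. Apply Lemma \ref{lem-exp}, with $I_t\equiv1$, to $M_t=A_tP^s_{t-1}$ and to $M_t=(A_{1-t}|U_{-t})^{-1}P^u_{1-t}$. It shows that $G_{0,j}$ decays exponentially. For large $K$, the times $\tau$ with $\sup_j\|G_{\tau,j}B_j\|\le K$ have positive density. So for large $|j|$ there is such a time strictly between $j/2$ and $j$. Then $G_{0,j}=\pm G_{0,\tau}G_{\tau,j}$, which gives $\|G_{0,j}B_j\|\le K\|G_{0,\tau}\|$. Hence the series converges absolutely. The last assertion follows from the exponential decay of $G_{0,j}$.
\end{proof}

The second situation is $\bE\log^+\|A_0\|<\infty$, where $A_0$ may be singular and $B_0$ is arbitrary. We recall the multiplicative ergodic theorem in this setting \cite{FLQ,DF}. There are finitely many exponents $\lambda\in[-\infty,\infty)$ and a splitting of $\bR^m$ into factors $E_t(\lambda)$ with the following properties.
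\begin{itemize}
\item $A_tE_{t-1}(\lambda)\subset E_t(\lambda)$, with equality if $\lambda>-\infty$.
\item The maps $\Pi_{n,0}|E_0(\lambda)$ and $\Pi_{0,-n}|E_{-n}(\lambda)$ grow a.s.\ at the exponential rate $\lambda$, uniformly on unit vectors.
\item The norms of the projections of the splitting grow subexponentially in $|t|$.
\end{itemize}
These properties show that $S_t=\bigoplus_{\lambda<0}E_t(\lambda)$ and that $U_t\supset\bigoplus_{\lambda>0}E_t(\lambda)$. The last inclusion is an equality. Indeed, a vector in $U_0$ has a backward orbit which is exponentially small in probability, so its components with $\lambda\le0$ vanish.

Put $\cN:=\{v:v\in E_0(-\infty)\mbox{ a.s.}\}$, and let $Q$ be the orthogonal projection onto $\cN$. Since $E_0(-\infty)$ is a function of $(A_j)_{j>0}$, we have $A_0\cN\subset\cN$ a.s.

\begin{corollary}\label{cor-log}
Let $\bE\log^+\|A_0\|<\infty$. Then \eqref{eq} has a strictly stationary solution if and only if some admissible $F$ satisfies \eqref{cob},
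\begin{equation}\label{log}
\bE\log^+\dist(B_0,\cN)<\infty,
\end{equation}
and $\sum_{j\ge0}\Pi_{0,-j}QB_{-j}$ converges a.s. The first condition is void if no Lyapunov exponent is zero, and the last is void if $\cN=\{0\}$.
\end{corollary}

\begin{proof}
Suppose that \eqref{cob} and \eqref{log} hold. By Section \ref{S-suff}, we may replace $f_t$ by its component in $E_t(0)$. Then $R_t^s$ and $R_t^u$ are the components of $B_t$ in $S_t$ and $U_t$. The contributions of $B_t-QB_t$ to \eqref{series} converge absolutely a.s. So (ii) is equivalent to the convergence in probability of $\sum_j\Pi_{0,-j}QB_{-j}$. Since $\|\Pi_{0,-n}|\cN\|\to0$ a.s., convergence of this series in distribution is equivalent to a.s.\ convergence, by \cite[Theorem 2.1]{E}.

It remains to show that a strictly stationary solution $Y$ forces \eqref{log}. Write $d(v):=\dist(v,\cN)$, so that $d(A_tv)\le\|A_t\|d(v)$. By the multiplicative ergodic theorem, there are a constant $c>0$ and a random variable $\kappa>0$ such that
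\[
d(\Pi_{n,0}v)\ge\kappa e^{-cn}\dist(v,E_0(-\infty))\qquad\mbox{for all }n\ge0,\ v\in\bR^m .
\]
On the unit sphere of $\cN^\perp$, the function $\bE\min(1,\kappa\dist(v,E_0(-\infty)))$ is continuous and positive. So there is $\delta\in(0,1/2)$ with
\begin{equation}\label{lower}
\bP\big(d(\Pi_{n,0}v)\ge\delta e^{-cn}d(v)\mbox{ for all }n\ge0\big)\ge2\delta,\qquad v\in\bR^m .
\end{equation}

Put $X_j:=\log^+d(B_j)$ and suppose that $\bE X_0=\infty$. Fix $c'>4\bE\log^+\|A_0\|$ and $C>3c+c'$. For $N=2^r$, let $b_r$ be the least $b\ge0$ with $\bP(X_0>b)\le\delta/(4N)$. Then
\begin{equation}\label{div}
\sum_r2^r\,\bP(X_0>b_r+C2^r)=\infty .
\end{equation}
If $b_r=O(2^r)$, this follows from $\bE X_0=\infty$. Otherwise $b_{r+1}>b_r+C2^r$ infinitely often, and each of the corresponding terms exceeds $\delta/8$.

Let $\Omega_r$ be the event that some $j\in[5N,7N)$ has the following three properties:
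\begin{itemize}
\item $X_j>b_r+CN$;
\item $X_i\le b_r$ for all other $i\in[4N,8N)$;
\item $d(\Pi_{t,j}B_j)\ge\delta e^{-c(t-j)}d(B_j)$ for $j\le t<8N$.
\end{itemize}
The events $\Omega_r$ are independent. By \eqref{lower}, $\bP(\Omega_r)\ge2N\delta\,\bP(X_0>b_r+CN)$. By \eqref{div}, infinitely many of them occur a.s.

By the ergodic theorem, there is a.s.\ a finite $K$ such that the times $t>0$ with $\|Y_t\|\le K$ have positive density. For large $r$ there are thus such times $s\in[4N,5N)$ and $t\in[7N,8N)$. Also $\prod_{4N\le i<8N}\max(1,\|A_i\|)\le e^{c'N}$ for large $r$. On $\Omega_r$, the identity $Y_t=\Pi_{t,s}Y_s+\sum_{i=s+1}^t\Pi_{t,i}B_i$ then gives
\[
\delta e^{b_r+(C-3c)N}\le K+e^{c'N}(K+4Ne^{b_r}).
\]
This is false for large $r$.
\end{proof}

\begin{remark}
Let $A_t=A$ be deterministic. Then $U$ and $S$ are the sums of the generalized eigenspaces for $|\lambda|>1$ and $|\lambda|<1$, and $\cN=\ker A^m$. Condition (i) says that $B_0-(f-Af)\in U\oplus S$ a.s.\ for some constant $f$. Condition \eqref{log} reads $\bE\log^+\|A^mB_0\|<\infty$, and the series in Corollary \ref{cor-log} is a finite sum. Equation \eqref{Sigma} has a non-zero positive semidefinite factor solution exactly when $A$ has an eigenvalue of modulus one. These are the conditions of \cite[Theorem 2.1]{BLV} for moving average order zero. Higher orders are covered by Remark \ref{rem-arma}.
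\end{remark}

\begin{remark}\label{rem-quadric}
Let $(\eps_t)$ and $(\eta_t)$ be independent i.i.d.\ standard normal sequences, let $\theta\in\bR$, and consider
\begin{gather*}
x_t=\tfrac12x_{t-1}+\eps_t,\qquad y_t=2y_{t-1}+\eta_t,\\
z_t=z_{t-1}+\tfrac12\eta_tx_{t-1}+2\eps_ty_{t-1}+\theta\eps_t\eta_t .
\end{gather*}
The Lyapunov exponents are $-\log2$, $0$ and $\log2$, so $k+l=2$. The process $z_t-x_ty_t$ is a random walk with steps $(\theta-1)\eps_t\eta_t$. Hence a strictly stationary solution exists if and only if $\theta=1$. In that case no proper affine subspace is invariant, because the possible images of any one point fill a quadric $\{z-xy=\mathrm{const}\}$. So the irreducibility condition of Bougerol and Picard does not exclude neutral directions once anticipative solutions are allowed.
\end{remark}

\begin{remark}
Let $(c_t)$ be i.i.d.\ with $\bE\log^+|c_0|=\infty$. Let $(B_t)$ be i.i.d.\ standard normal in $\bR^2$ and independent of $(c_t)$. Consider
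\[
A_t=\begin{pmatrix}2&0\\c_t&0\end{pmatrix}\qquad\mbox{or}\qquad A_t=\begin{pmatrix}2&c_t\\0&1/2\end{pmatrix}.
\]
In the first case $n^{-1}\log\|\Pi_{n,0}\|$ has no almost sure limit. Nevertheless $U_t=\bR(2,c_t)^T$ and $S_t=\bR(0,1)^T$, and there is a unique strictly stationary solution.

In the second case one singular value of $\Pi_{n,0}$ is at least $2^n$ and the other is at most $2^{-n}$, and $U_t=\bR(1,0)^T$. A stable line $\bR(h_t,1)^T$ would give a stationary solution of $h_t=4h_{t-1}+2c_t$, which does not exist. So $l=0$, and by Theorem \ref{thm-irr} there is no strictly stationary solution. Thus, without moments, an exponential gap between the singular values is not sufficient.
\end{remark}

\begin{remark}\label{rem-arma}
Consider the multivariate ARMA$(p,q)$ equation
\[
Y_t-\sum_{j=1}^p\Psi_{j,t}Y_{t-j}=\sum_{j=0}^q\Theta_{j,t}Z_{t-j},
\]
where the tuples $((\Psi_{j,t})_j,(\Theta_{j,t})_j,Z_t)$, $t\in\bZ$, are i.i.d. The state vector
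\[
(Y_t,\dots,Y_{t-p+1},Z_t,\dots,Z_{t-q+1})
\]
satisfies an equation of the form \eqref{eq}. A strictly stationary $Y$ gives a tight state vector. By Lemma \ref{lem-factor}, the two equations therefore have strictly stationary solutions simultaneously, and Theorem \ref{thm-main} decides whether they do.
\end{remark}

\begin{remark}
The same applies to Markov switching. Let $(A_t,B_t)$ be a function of $(\Delta_t,Z_t)$, where $(\Delta_t)$ is a stationary irreducible Markov chain on a countable set and $(Z_t)$ is i.i.d.\ and independent of it. Fix a state $i$, and let $(\tau_n)$ be the times at which it is visited. Given $\Delta_0=i$, the affine maps $g_{\tau_n,\tau_{n-1}}$ are i.i.d. The switching equation has a strictly stationary solution if and only if the recursion with these maps has one.

Indeed, averaging as in Lemma \ref{lem-factor} makes a solution of the switching equation jointly stationary with $(\Delta_t,Z_t)$. It can then be conditioned on $\Delta_0=i$ and sampled at the times $\tau_n$. Conversely, a factor solution at the times $\tau_n$, continued between them by the recursion, is a shift equivariant function of $(\Delta_t,Z_t)_{t\in\bZ}$.
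\end{remark}

\end{document}
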